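# Anomalously localized states and scale-to-scale fluctuations of critical wavefunctions in the thermodynamic limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** Obuse and Yakubo identified anomalously localized states (ALS) by the residual variance $\Gamma$ of multifractal power-law fits. We determine the thermodynamic limit of $\Gamma$ exactly for the critical state of Dirac fermions in a random vector potential, and for a class of multifractal ensembles in any dimension with non-parabolic spectra. The distribution of $\Gamma$ becomes a delta function. Its position depends on the ensemble only through the order $q_c$ at which the multifractal spectrum terminates. With the original threshold, the probability of ALS tends to one for $q_c\le4$ and to zero for $q_c>4$, although the states are localized in neither case. The fitted correlation dimension has an error $O(1/\ln^2L)$, and no states need to be eliminated.

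## I. Introduction

Wavefunctions at an Anderson transition are multifractal [1], but an individual state follows the multifractal power laws only approximately. Obuse and Yakubo [2] measured the deviation by a quantity $\Gamma$ and called states with $\Gamma>\Gamma^*$ anomalously localized. From SU(2) systems of size $L\le120$ they drew three conclusions:

- The mean of $\Gamma$ grows to a finite limit while its distribution stays broad.
- ALS coexist with typical states in the infinite system.
- The correlation dimension $D_2$ becomes sharp only after ALS are removed.

They expected the same behavior in other universality classes, and used the criterion in later studies [3].

A broad limiting distribution of $D_2$ had been proposed in Ref. [4]. Scaling arguments and numerical work instead support a width of order $1/\ln L$ for $D_2$ obtained from the inverse participation ratio [5]. For Dirac fermions in a random vector potential [6], the multifractal spectrum is known exactly and is self-averaging [7,8]. These results do not determine $\Gamma$, which depends on order-one fluctuations of the logarithms of moments, jointly over all scales.

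Much is known at a single scale. Moments of order $q>q_c$ freeze and acquire a logarithmic correction [9], and stable limit laws have been proved for trees and Gaussian fields [10]. Bertacco and Hairer [11] treated scales with a bounded ratio, and Wong [12] treated box moments of critical Gaussian chaos. The closest result on averages over scales is the ergodic theorem for extremes of branching Brownian motion [13].

In this paper we obtain the limit of $\Gamma$ in closed form. The main step is a quantitative independence theorem for frozen moments at distant scales, which needs neither a tree structure nor Gaussian statistics. Our limit theorems concern the ensembles of Sec. III. The SU(2) model is not known to belong to this class, and for that model the formula is a conjecture.

Section II specifies the criterion and Sec. III the model. Section IV derives the limit of $\Gamma$, and Sec. V treats the correlation dimension. Section VI gives conclusions.

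## II. Criterion for Anomalously Localized States

We rescale a periodic sample of size $L=2^N$ to the unit $d$-dimensional torus and put $\mu(B)=\int_B|\psi|^2$. The box moment, averaged over positions of the grid, and the correlation function are

$$
Z_q(l)=l^{-d}\int dx\,\mu(x+[0,l]^d)^q,\qquad
R(r)=\int dx\int\rho(dy)\,|\psi(x)|^4|\psi(x+ry)|^4 . \tag{1}
$$

Here $\rho$ is the uniform distribution on the shell $1\le|y|\le2$ (binned distance) or on the sphere $|y|=1$ (fixed distance). With $Q(l)=l^dZ_4(l)$, the quantity of Ref. [2] is

$$
\Gamma=\lambda\,\mathrm{Var}(\log_{10}Q)+\mathrm{Var}(\log_{10}R). \tag{2}
$$

Var denotes the mean squared residual of the least-squares line in a log-log plot for one wavefunction. We use logarithmically spaced points $l,r=2^{-t}$, $t=4,\dots,N$, and write $\hat\tau(q)$ for the fitted exponent of $Z_q$. A state is an ALS if $\Gamma>\Gamma^*$. The values in Ref. [2] are $\lambda=3$ and $\Gamma^*=0.03$.

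## III. Model

We consider intensities

$$
|\psi(x)|^2\propto\exp\sum_{j=0}^N\omega_j(x), \tag{3}
$$

where the layers $\omega_0,\omega_1,\dots$ satisfy three conditions.

1. They are independent, translation-invariant, random $C^1$ functions on the torus.
2. For $j\ge1$, the restrictions of $\omega_j$ to two sets at distance at least $2^{-j}$ are independent. On any cube of side $1/2$, $\omega_j$ has the law of $\omega(2^j\,\cdot)$, for one stationary field $\omega$ on $\mathbb R^d$.
3. The $C^1$ norms of $\omega_0$, and of $\omega$ on a unit cube, have all exponential moments. The variable $\omega(0)$ has a density.

Let $\kappa(q)=\ln\mathbb Ee^{q\omega(0)}$, and add a constant to $\omega$ so that $\kappa(1)=0$. The mass exponent is

$$
\tau(q)=d(q-1)-\kappa(q)/\ln2 .
$$

The singularity spectrum $q\tau'(q)-\tau(q)$ decreases strictly for $q>0$. Its zero is $q_c$, with $q_c=\infty$ if there is none. Note that $\tau(q)>0$ for $1<q\le q_c$. We assume throughout that

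$$
q_c>2,\qquad \tau(4)>0 .
$$

For the fixed-distance version of $R$ only, we also assume $\tau(4)-2\tau(2)>1/2$.

The physical example is the two-dimensional Hamiltonian

$$
\mathcal H=\boldsymbol\sigma\cdot(-i\nabla-\mathbf A),\qquad \mathbf A=(\partial_2\Phi,-\partial_1\Phi),
$$

which has the exact critical zero mode $\psi\propto(e^\Phi,0)$ [6]. Let $k$ be a smooth, radial, positive-definite function supported in the unit disc, with $k(0)=1$. Take $\mathbf A$ Gaussian, with transverse spectral density

$$
\frac{\gamma^2}{4}\int_{|p|/2L}^\infty w\,\hat k(w)\,dw\qquad(p\ne0).
$$

This is white noise of strength $\pi\gamma^2/2$, cut off at the microscopic length.

The spectral density of $2\Phi$ is then $\gamma^2\int_0^{2L}a^{-3}\hat k(|p|/a)\,da$. Splitting the integral at $a=2,4,\dots,2^N$ gives Eq. (3), where $\omega$ has covariance $\gamma^2\int_1^2k(ax)\,da/a$. Hence

$$
\tau(q)=(q-1)(2-\gamma^2q/2),\qquad q_c=2/\gamma .
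$$

Our assumptions hold for $0<\gamma<1$. The fixed-distance condition is $\gamma^2<3/8$.

## IV. Anomalously Localized States in the Infinite Critical System

### A. Limit of Γ

**Theorem 1.** *Let $\mathcal O=Z_q$ with $q>1$ and $\tau(q)>0$, or let $\mathcal O=R$ and $q=4$. Put $\beta=q/q_c$. Then $\mathbb E|\mathrm{Var}(\ln\mathcal O)-v(\beta)|\to0$ as $L\to\infty$, where*

$$
v(\beta)=\begin{cases}0,&\beta<1,\\ 1/16,&\beta=1,\\ \dfrac{\pi^2}{6}(\beta^2-1)+\dfrac{9}{16}\beta^2,&\beta>1.\end{cases} \tag{4}
$$

*Consequently $\Gamma$ converges in mean to the constant*

$$
\Gamma_\infty=\frac{1+\lambda}{(\ln10)^2}\;v(4/q_c). \tag{5}
$$

*The probability of ALS tends to one if $\Gamma^*<\Gamma_\infty$ and to zero if $\Gamma^*>\Gamma_\infty$.*

For $\lambda=3$, we have $\Gamma_\infty\approx0.047$ at $q_c=4$ and $\Gamma_\infty>0.42$ for every $q_c<4$. Both exceed $0.03$. In the Dirac model, the limiting probability of ALS therefore jumps from zero to one at $\gamma=1/2$.

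The rest of this section proves Theorem 1.

### B. Cell variables

Constants $C,c>0$ do not depend on $N$ or $t$. A quantity is *negligible* if it is $O(N^{-A})$ for every $A$. We write $a\lesssim b$ if, for every $\epsilon>0$, $a\le C_\epsilon N^\epsilon b$ up to a negligible term.

Put $X_{i,n}=\sum_{i<j\le n}\omega_j$ and $X_n=X_{0,n}$. Let $\mathcal F_n$ be generated by $\omega_0,\dots,\omega_n$. A cell of level $t$ is a dyadic cube $I$ of side $2^{-t}$, with center $x_I$. For $Z_q$ and $R$ respectively, define

$$
F_I[f]=2^{dt}\!\int_I\!dx\Big(\int_{[0,1]^d}\!e^{f(x+2^{-t}y)}dy\Big)^q,\qquad
F_I[f]=2^{dt}\!\int_I\!dx\!\int\!\rho(dy)\,e^{2f(x)+2f(x+2^{-t}y)},
$$

and set $\chi=0$ and $\chi=2\kappa(2)$ respectively. Both functionals are increasing in $f$ and obey $F_I[f+a]=e^{qa}F_I[f]$ for constant $a$. They involve only the concentric cube $\hat I$ of side $5\cdot2^{-t}$.

Let $s=\min(q,q_c)$ and $\alpha=s/q$, and define $h$ by $sh=\kappa(s)+d\ln2$. Put $V_n=s(hn-X_n)$, and define $Y_t$ and the weights $W_I$ by

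$$
Y_t=\sum_Ie^{-qht-\chi(N-t)}F_I[\omega_0+X_N]=\sum_Ie^{-V_t(x_I)/\alpha}\,W_I , \tag{6}
$$

term by term. The difference $\ln\mathcal O-\ln Y_t$ is affine in $t$, so the two fits have the same residuals. In particular,

$$
Z_q(l)\propto l^{\tau(s)/\alpha}\,Y_t , \tag{7}
$$

with a random factor independent of $t$.

**Lemma 1.** *Let $w_n[f]=e^{-\chi n}F_I[f+X_{t,t+n}]$, with $f$ deterministic. For some $p>1$,*

$$
\|w_{n+1}[f]-w_n[f]\|_p\le Ce^{-cn}\exp\big(q\sup_{\hat I}|f|\big).
$$

*Moreover $\|w_n[0]\|_p\le C$ and $\mathbb P(w_n[0]\ge1/2)\ge c$.*

*Proof.* We adapt the martingale argument for cascades [14], measuring lengths in units of the cell. Let $\nu_n=e^{aX_{t,t+n}-n\kappa(a)}$ and $M_n=\int\varphi\,\nu_n$, with $\varphi$ bounded and supported in a fixed cube. We first show that, for $p>1$,

$$
\|M_{n+1}-M_n\|_p\le C\|\varphi\|_\infty e^{-cn}\qquad\text{if }\tau(ap)>p\,\tau(a). \tag{8}
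$$

The increment is a sum of conditionally centered terms over cells $J$ of level $t+n+1$. These terms fall into a bounded number of classes, each consisting of conditionally independent variables. With $m_J=\int_J(\nu_n+\nu_{n+1})$, the Marcinkiewicz–Zygmund inequality bounds the $p$th moment by $C\|\varphi\|_\infty^p\mathbb E(\sum m_J^2)^{p/2}$. Jensen's inequality gives

$$
\mathbb E\sum m_J^p\le C2^{-n[\tau(ap)-p\tau(a)]},
$$

which proves Eq. (8) for $p\le2$.

For $p>2$, Hölder's inequality with $\eta=p/(2p-2)$ gives

$$
\mathbb E\Big(\sum m_J^2\Big)^{p/2}\le\Big[\mathbb E\Big(\sum m_J\Big)^p\Big]^{1-\eta}\Big[\mathbb E\sum m_J^p\Big]^\eta .
$$

For the total mass of the cube this yields $\|M_{n+1}\|_p-\|M_n\|_p\le Ce^{-cn}\|M_{n+1}\|_p^{1-\eta}$. These norms are therefore bounded, and Eq. (8) follows. Its hypothesis holds for $p$ near one whenever $a<q_c$.

For $Z_q$, apply Eq. (8) with $a=1$ and a moment slightly above $q$. Then use $|M^q-M'^q|\le q|M-M'|\max(M,M')^{q-1}$ and Hölder's inequality.

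For $R$, take $a=2$ and split the integral into finitely many pairs of cubes of diameter at most $1/4$. The two cubes of a contributing pair are at distance at least $1/2$, so their fields are independent. For the shell, increment one factor at a time and apply Eq. (8) conditionally on the other.

For the sphere, put $z=d+2\tau(2)-\tau(4)<d-\frac12$. Each correlated layer contributes at most $2^z$ to a two-point function, so

$$
\mathbb E\nu_n(x)\nu_n(x')\le C\max(|x-x'|,2^{-n})^{-z}.
$$

Two point pairs contribute to the second moment of the increment only if their first points, or their second points, lie within $2^{-n}$. A ball of radius $\epsilon$ has $\rho$-measure at most $C\epsilon^{d-1}$. The second moment is thus at most $C(n+1)2^{-n(d-z)}2^{n(z-d+1)_+}e^{8\sup|f|}$, which decays exponentially.

Summing the increments bounds $\|w_n[0]\|_p$. Since $\mathbb Ew_n[0]\ge1$, Hölder's inequality gives the last assertion. ∎

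Let $\mathbb P_x$ be obtained by weighting each layer $1\le j\le t$ by $e^{s\omega_j(x)-\kappa(s)}$. Then

$$
\mathbb E[e^{-V_t(x)}\,\Xi]=2^{-dt}\,\mathbb E_x\Xi . \tag{9}
$$

For $\beta\ge1$ we have $h=\kappa'(q_c)$. Under $\mathbb P_x$, the sequence $V_j(x)$ is then a centered random walk $S_j$. Its steps have a density, all exponential moments, and a variance $\sigma^2>0$.

To control spatial variations, fix a large $C_0$. Let $G_j(x)$ be the supremum of $2^{-j}|\nabla\omega_j|$ within distance $C_02^{-j}$ of $x$, and put $\Omega_i(x)=\sum_{j=0}^i2^{j-i}G_j(x)$. For $n\ge i$, the fields $X_i$ and $\omega_0+X_i$ vary by at most $C2^{i-n}\Omega_i(x)$ within distance $C_02^{-n}$ of $x$. By convexity, every exponential moment of $\Omega_i$ is bounded uniformly in $i$, under $\mathbb P$ and under the weighted measures.

It follows that $W_I\le e^{q\|\omega_0\|_\infty+C\Omega_t(x_I)}w_{N-t}[0]$. For events $\mathcal A_I\in\mathcal F_t$, subadditivity of $y^\alpha$, Eq. (9) and Hölder's inequality give

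$$
\mathbb EY_t^\alpha\le C,\qquad
\mathbb E\Big(\sum_Ie^{-V_t(x_I)/\alpha}W_I\mathbf 1_{\mathcal A_I}\Big)^\alpha\lesssim\max_I\mathbb P_{x_I}(\mathcal A_I). \tag{10}
$$

We use four known results.

**(a) Ballot estimates** (Ref. [15], Sec. 2.1). For the walk started at $z\ge0$, and for $b\ge a\ge0$,

$$
P_z(\min_{j\le n}S_j\ge0)\le\frac{C(1+z)}{\sqrt n},\qquad
P_z(\min_{j\le n}S_j\ge0,\ S_n\in[a,b])\le\frac{C(1+z)(1+b-a)(1+b)}{n^{3/2}} .
$$

For $a=\frac32\ln n$ and large $n$,

$$
P_0\big(\min_{j\le n}S_j\ge0,\ \min_{n/2<j\le n}S_j\ge a,\ S_n\le a+1\big)\ge cn^{-3/2}.
$$

**(b) Strong approximation** [16]. The walk can be coupled to a Brownian motion $\tilde S$ of variance $\sigma^2$ so that $P(\max_{j\le n}|S_j-\tilde S_j|>C\ln n+y)\le Ce^{-cy}$.

**(c) Smoothing** [17]. The total variation distance between $S_n$ and the Gaussian with the same mean and variance is $O(n^{-1/2})$.

**(d) Poisson approximation** [18]. Suppose each $\xi_B\in[0,1]$ is independent of the collection of variables outside its neighborhood $\{B'\sim B\}$, which includes $B$. Then

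$$
\Big|\mathbb E\prod(1-\xi_B)-e^{-\sum\mathbb E\xi_B}\Big|\le\sum_{B\sim B'}\mathbb E\xi_B\,\mathbb E\xi_{B'}+\sum_{B\sim B',\,B\ne B'}\mathbb E\xi_B\xi_{B'} .
$$

This is Theorem 1 of Ref. [18], applied to indicators that occur independently with probabilities $\xi_B$, given these variables.

### C. Tail estimates

**Lemma 2.** *If $\beta<1$, then $\mathbb P(|\ln Y_t|>y)\le Ce^{-cy}$. If $\beta\ge1$, then for each $\epsilon>0$ and large $N$,*

$$
\mathbb P\big(\ln Y_t<-\tfrac{3\beta}2\ln N-y\big)\le Ce^{-cy}\qquad(y\ge\epsilon\ln N),
$$

*and $\|\ln Y_t\|_p\le C_p\ln N$ for all $p$. These bounds hold for all $4\le t\le N$.*

*Proof.* The upper tails follow from Eq. (10). For the lower tails, take a cell $J$ of level $n\le t$. Let $Y^J$ be the sum (6) restricted to $J$, with layers $0,\dots,n$ and their normalization omitted. We first show

$$
\mathbb P(Y^J\ge y_0)\ge p_0, \tag{11}
$$

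where $y_0=p_0=c$ if $\beta<1$, and $y_0=N^{-3\beta/2-o(1)}$, $p_0=N^{-o(1)}$ if $\beta\ge1$.

Relabel the levels so that $n=0$. Bounded $t$ is then trivial. The variables $w[0]$ of Lemma 1 are independent of $\mathcal F_t$. With probability at least $c$, those exceeding $1/2$ carry a fixed fraction of any prescribed weights. It therefore suffices to prove Eq. (11) for $\sum_Ie^{-V_t(x_I)/\alpha-C\Omega_t(x_I)}$.

If $\beta<1$, the integral $2^{dt}\int_Je^{-V_t}$ has mean one and is bounded in $L^p$ by Eq. (8). The contribution of cells with $\Omega_t>A$ has arbitrarily small mean for large $A$. This proves Eq. (11).

If $\beta\ge1$, we use the second-moment method of Aïdékon and Shi [15]. Put $a=\frac32\ln t$ and $a_j=a\mathbf 1_{j>t/2}$. Call $I$ good if $V_t(x_I)\le a+1$ and, for all $j\le t$, both $V_j(x_I)\ge a_j$ and $\Omega_j(x_I)\le\eta\ln N$. By (a), $\mathcal N=\sum_{\rm good}e^{-V_t(x_I)}$ has mean at least $ct^{-3/2}$.

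Two centers at a distance in $[2^{-k-1},2^{-k})$ have independent increments after level $k$. If one is good, their values of $V_k$ differ by at most $C\eta\ln N$. Each cell has $O(2^{d(t-k)})$ such partners, with $k=t$ counting the diagonal and $k=0$ including all larger distances. Applying (a) to the partner and then to the first path gives

$$
\begin{aligned}
\mathbb E\mathcal N^2&\le N^{C\eta}\sum_{k\le t}(t-k+1)^{-3/2}\,\mathbb E_x[(1+S_k)e^{-S_k};\text{good}]\\
&\le N^{C\eta}\sum_{k\le t}e^{-a_k}(k+1)^{-3/2}(t-k+1)^{-3}\le N^{C\eta}t^{-3}.
\end{aligned}
$$

A good cell thus exists with probability at least $N^{-C\eta}$. Since $\eta>0$ is arbitrary, Eq. (11) follows.

Now return to the original levels. A union bound over cells gives $\|\omega_0+X_n\|_\infty\le Cn$, except with probability $Ce^{-n}$. We can choose $c2^{dn}$ separated cells $J$, for which the $Y^J$ are independent. Hence

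$$
\mathbb P(Y_t<y_0e^{-Cn})\le Ce^{-n}+\exp(-cp_02^{dn}). \tag{12}
$$

The same bound holds for $t<n\le N$. For $Z_q$, use the masses of level-$n$ cells. For $R$, restrict $x$ to such a cell and $y$ to a ball of radius $2^{t-n}$ about a fixed point of the support of $\rho$. After omitting layers $0,\dots,n$ and rescaling, these variables have mean one and bounded $L^p$ norm, by the proof of Lemma 1. At least $c2^{dn}$ of them are independent, and their prefactors exceed $e^{-Cn}$.

For $n>N$, Eq. (12) follows directly from the bound $\|\omega_0+X_N\|_\infty\le Cn$. Taking $n=\lfloor cy\rfloor$ proves the lemma. ∎

### D. Moments below the freezing point

For $\beta\le1$ and $m\le\min(t,N-t)$, define

$$
Y_t^{(m)}=\sum_Ie^{q\omega_0(x_I)-V_{t-m}(x_I)}\;e^{-(qh+\chi)m}F_I[X_{t-m,t+m}]. \tag{13}
$$

Lemma 1 and the variation bound give $\mathbb E|Y_t-Y_t^{(m)}|\le Ce^{-cm}$. The factor $e^{-(qh+\chi)m}F_I$ has mean $2^{-dm}\bar w_m$, where $c\le\bar w_m\le C$ and $\bar w_m$ does not depend on $t$.

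Now let $\beta<1$, and group the terms by cells of level $t-m$. The moment inequality used for Eq. (8) gives, for $p$ near one,

$$
\big\|Y_t^{(m)}-\mathbb E[Y_t^{(m)}|\mathcal F_{t-m}]\big\|_p\le Ce^{Cm-ct}.
$$

The conditional mean is within $C2^{-m}$ in $L^1$ of $\bar w_mM_{t-m}$, where $M_n=2^{dn}\int e^{q\omega_0-V_n}$. This martingale also obeys Eq. (8).

Use the same $m$ for $t$ and $t+1$, equal to a small multiple of $\min(t,N-t)$. Then

$$
\mathbb E|Y_{t+1}-Y_t|\le Ce^{-c\min(t,N-t)}.
$$

For small $\eta$ we have $|\ln a-\ln b|\le\eta^{-1}(|a-b|/\min(a,b))^\eta$, and Lemma 2 supplies small negative moments of $Y_t$. A bound of the same form therefore holds for $\|\ln Y_{t+1}-\ln Y_t\|_2$. Summation gives

$$
\sum_t\|\ln Y_t-\ln Y_{\lfloor N/2\rfloor}\|_2\le C. \tag{14}
$$

Thus $\mathbb E\,\mathrm{Var}(\ln\mathcal O)\le C/N$, which proves Theorem 1 for $\beta<1$.

### E. Independence of frozen moments at distant scales

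Let $\beta>1$, so that $\alpha=1/\beta$. From now on,

$$
m=\lceil\ln^2N\rceil,\quad H=m^3,\quad K=\lceil N^{1/4}\rceil,\quad\delta=\tfrac1{40},\quad T=\{t:N^{3/4}\le t\le N-K\}.
$$

Define

$$
\mathcal D=2^{dK}\int V_K(x)_+\,e^{q_c\omega_0(x)-V_K(x)}\,dx .
$$

**Proposition 1.** *There are numbers $0\le c_N\lesssim1$ with the following property, where $\Lambda=c_N\mathcal D$. Let $t_1,t_2\in T$ with $|t_1-t_2|\ge2K$, and let $\theta_1,\theta_2\in\{0\}\cup[N^{-\delta},N^\delta]$ be $\mathcal F_K$-measurable. For large $N$,*

$$
\mathbb E\Big|\,\mathbb E\Big[e^{-\sum_i\theta_it_i^{3\beta/2}Y_{t_i}}\,\Big|\,\mathcal F_K\Big]-e^{-\Lambda(\theta_1^\alpha+\theta_2^\alpha)}\Big|\le N^{-\delta}. \tag{15}
$$

The factor $\Lambda$ is common to all scales and drops out of the fit, so we never need its limit. Poisson approximation was used for single-scale box moments in Ref. [12], and buffer regions in Refs. [10,11].

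*Proof. Step 1: reduction to blocks.* Fix $t\in T$ and put $u=t-K$ and $\vartheta=\theta t^{3\beta/2}$. Call the cells $B$ of level $u+m$ blocks, and define

$$
\zeta_B=\mathbf 1_B\,e^{q\omega_0(x_B)-\beta V_u(x_B)}\,U_B,\qquad
U_B={\sum_{I\subset B}}'e^{-qhK-\chi m}F_I[X_{u,t+m}].
$$

Here $\mathbf 1_B$ indicates that $V_j(x_B)\ge H$ for $K\le j\le u$. The prime omits cells within $2^{-u-2m}$ of the boundary of $B$. The variable $U_B$ is independent of $\mathcal F_u$, and $\mathbb EU_B^\alpha\le C2^{-dm}$. Its law depends on neither $B$ nor $t$.

We claim that

$$
\mathbb E\min\Big(1,\vartheta\Big|Y_t-\sum_B\zeta_B\Big|\Big)\lesssim N^\delta K^{-1/2}. \tag{16}
$$

Let $\mathcal E$ be the event that $V_j(x)\ge-H$ for all $x$ and all $j\le N$. A union bound over cells of each level, with Eq. (9), gives $\mathbb P(\mathcal E^c)\le CNe^{-H}$. Cells with $V_t(x_I)>H$ contribute at most $Ce^{-(\beta-1)H}$ to $\mathbb EY_t$.

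Consider a remaining cell in a block with $\mathbf 1_B=0$. Apart from an event of negligible $\mathbb P_{x_I}$-probability, it has $V_j(x_I)\le2H$ for some $j\in[K,u]$. By Eq. (10) and (a), the total contribution of these cells on $\mathcal E$ has $\alpha$th moment

$$
\lesssim\sum_{j=K}^{t-K}j^{-3/2}(t-j)^{-3/2}\lesssim t^{-3/2}K^{-1/2}.
$$

Three changes remain: removing the layers beyond $t+m$, replacing $\omega_0+X_u$ by its value at $x_B$, and omitting the boundary cells. Each has $\alpha$th moment $O(e^{-cm})$. This follows, respectively, from Lemma 1, the variation bound, and the fraction $O(2^{-m})$ of omitted cells. Since $\min(1,y)\le y^\alpha$, Eq. (16) follows.

*Step 2: Poisson approximation.* Condition on $\mathcal F_K$. Apply (d) to $\xi_B=1-e^{-\vartheta\zeta_B}\le\vartheta^\alpha\zeta_B^\alpha$, including the blocks of both scales. Blocks are neighbors if their distance is less than $2^{-K}$. We show that both error sums have negligible mean.

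By Eq. (9),

$$
\mathbb E[\xi_B|\mathcal F_K]\le C\vartheta^\alpha e^{q_c\|\omega_0\|_\infty}2^{-d(u+m-K)}e^{-V_K(x_B)}\mathbf 1_{V_K(x_B)\ge H}.
$$

The sum over one neighborhood is at most $N^Ce^{q_c\|\omega_0\|_\infty-H}$. The sum over all blocks has mean at most $N^C$, also after multiplication by $e^{q_c\|\omega_0\|_\infty}$. This settles the first error sum.

For the second, subadditivity gives $\zeta_B^\alpha\le\mathbf 1_B\sum_I'e^{-V_t(x_I)}\hat W_I$, with

$$
\ln\hat W_I=C\Big(m+\|\omega_0\|_\infty+\Omega_u(x_I)+\Omega_t(x_I)+\sum_{t<j\le t+m}\sup_{\hat I}|\omega_j|\Big).
$$

Take cells $I,I'$ of levels $t\le t'$ in distinct neighboring blocks. Define $k$ by $2^{-k-1}\le|x_I-x_{I'}|<2^{-k}$, capped at $t$. Then $K-2\le k\le u'+2m$. For $t=t'$ the upper bound comes from the omitted boundary cells, and otherwise from $k\le t\le u'$.

Let $k'$ be the point of $[K,u']$ nearest to $k$. The barrier implies

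$$
\mathbf 1_{B'}\le\exp\big[-H+V_{k'}(x_{I'})+C\Omega_{u'}(x_{I'})\big].
$$

After this substitution, the expectation for the pair factorizes over layers:

- A layer $j\le k$ gives $2^{-d}$, a layer $k<j\le t$ gives $2^{-2d}$, and a layer $t<j\le t'$ gives $2^{-d}$.
- Each term $\Omega_i$ multiplies the factor of layer $j\le i$ by $1+O(2^{j-i})$. These corrections have a bounded product.
- The $O(m)$ layers between $k$ and $k'$, or in the last sum of $\ln\hat W_I$ or $\ln\hat W_{I'}$, cost an extra factor at most $e^{Cm}$ each.

The pair thus contributes at most $N^Ce^{-H+Cm^2}2^{-d(t+t'-k)}$. There are $O(2^{d(t+t'-k)})$ pairs for each $k$. Since $H=m^3$, the total is negligible.

*Step 3: the response of one block.* Define

$$
g(y)=2^{dm}e^y\,\mathbb E\big[1-\exp(-e^{-\beta y}U_B)\big],\qquad y_*=m\sqrt K .
$$

For $y<-H$, $g$ is negligible. For $y\ge-H$, repeat Step 1 for the paths $y+V_j-V_u$ inside $B$. Some path falls below $-H$ with probability at most $CKe^{-y-H}$. Paths ending above $H$ contribute at most $Ce^{-(\beta-1)H}$ to $g$. For the others we use Eq. (10), and obtain

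$$
g(y)\lesssim P_y\big(\min_{j\le K}S_j\ge-H,\ S_K\le H\big).
$$

By (a) and an exponential Chebyshev bound,

$$
\sup g\lesssim K^{-1},\qquad \sup_{y\ge y_*}g(y)\ \text{is negligible}. \tag{17}
$$

*Step 4: the Poisson mean.* Let $\theta>0$. Put $z_B=V_K(x_B)$, $a_B=\alpha\ln\vartheta+q_c\omega_0(x_B)$ and $n=t-2K$. Equation (9) gives the identity

$$
\mathbb E[\xi_B|\mathcal F_K]=2^{-d(u+m-K)}e^{a_B-z_B}\,\mathcal J(z_B,a_B),\qquad
\mathcal J(z,a)=E_z\big[g(S_n-a);\min_{j\le n}S_j\ge H\big]. \tag{18}
$$

Except with negligible probability, all $|a_B|\le m$. We evaluate $\mathcal J$ for $|a|\le m$ and $H\le z\le y_*$.

Let $n_0=\lceil\sqrt K\rceil$, $n_1=n-n_0$ and $\bar g(y)=E_yg(S_{n_0})$. By Eq. (17), $\bar g\lesssim K^{-1}$, and $\bar g$ is negligible above $2y_*$. By (c),

$$
|\bar g(y+a')-\bar g(y)|\lesssim K^{-5/4}\qquad(|a'|\le2m). \tag{19}
$$

Drop the barrier during the last $n_0$ steps. Up to a negligible term, this matters only if $S_{n_1}\le H+m\sqrt{n_0}$. By (a) and Eq. (17), it changes $\mathcal J$ by $\lesssim zK^{-1/2}t^{-3/2}$.

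Next, (b) couples the walk to $\tilde S$ within distance $m$ at all real times up to $n_1$, except with negligible probability. The expectation is then bracketed by the two quantities

$$
E_z\big[\bar g(\tilde S_{n_1});\ \min\tilde S\ge H'\big],\qquad H'=H\pm m .
$$

By Eq. (19), the error in this comparison is

$$
\lesssim K^{-5/4}P_z(\min\tilde S\ge0,\ \tilde S_{n_1}\le3y_*)\lesssim zK^{-1/4}t^{-3/2}.
$$

The reflection principle gives the killed Brownian density at $y\le3y_*$ as

$$
\sqrt{2/\pi}\,\sigma^{-3}t^{-3/2}(z-H')_+(y-H')_+\,[1+O(y_*^2/t)].
$$

Set $c_N=\sqrt{2/\pi}\,\sigma^{-3}\int_0^{3y_*}y\,\bar g(y)\,dy\lesssim1$. This number does not depend on $t$. We have shown that

$$
|t^{3/2}\mathcal J(z,a)-c_Nz_+|\lesssim1+z_+K^{-1/4}. \tag{20}
$$

The bound also holds for $z<H$, where $\mathcal J=0$. Blocks with $z_B>y_*$ have a negligible mean contribution, by Eq. (9).

Now sum Eq. (18), using $e^{a_B}=\theta^\alpha t^{3/2}e^{q_c\omega_0(x_B)}$. The main term is a Riemann sum for $\theta^\alpha\Lambda$, with negligible discretization error because $u\gg K$. By Eq. (9) and (a), the mean error from Eq. (20) on $\mathcal E$ is

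$$
\lesssim N^\delta(1+y_*K^{-1/4})\,P_0\big(\min_{j\le K}S_j\ge-H\big)\lesssim N^\delta K^{-1/4}.
$$

The same calculation gives $\mathbb E[\mathcal D;\mathcal E]\lesssim1$. All errors together are at most $N^{\delta-1/16+o(1)}\le N^{-\delta}$. ∎

### F. Residuals of the fit

**The case $\beta>1$.** Put $\eta=\delta/(2\beta)$ and $\mathcal G=\{N^{-\eta}\le\Lambda\le N^\eta\}$. Then

$$
\mathbb P(\mathcal G^c)\le N^{-c}. \tag{21}
$$

The upper bound on $\Lambda$ follows from Markov's inequality on $\mathcal E$. For the lower bound, use $\mathbb P(\Lambda<N^{-\eta})\le e\,\mathbb Ee^{-\Lambda N^\eta}$. Then apply Eq. (15) with $t_1=\lfloor N/2\rfloor$, $\theta_1=N^{\delta/2}$, $\theta_2=0$, and Lemma 2 with $y=\frac\delta4\ln N$.

On $\mathcal G$, define $\varepsilon_t=\ln(t^{3\beta/2}Y_t\Lambda^{-\beta})$. Apply Eq. (15) with $\theta_i\Lambda^{-\beta}$ in place of $\theta_i$. It shows that $(e^{\varepsilon_{t_1}},e^{\varepsilon_{t_2}})$ converges in law, uniformly over the allowed pairs, to two independent copies of the stable variable $\mathcal S$ with $\mathbb Ee^{-\theta\mathcal S}=e^{-\theta^\alpha}$.

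The same equation with $\theta=e^{\pm y}$ gives

$$
\mathbb P(|\varepsilon_t|>y,\ \mathcal G)\le C(e^{-\alpha y}+N^{-\delta})\qquad(0\le y\le\tfrac\delta2\ln N).
$$

Larger values have probability at most $N^{-c}$. By Lemma 2 and the Cauchy–Schwarz inequality, they contribute $o(1)$ to every moment. All moments of $\varepsilon_t$ are therefore bounded for $t\in T$, and the joint moments converge.

The negative moments of $\mathcal S$ are $\mathbb E\mathcal S^{-p}=(\beta p)!/p!$. Differentiating the logarithm twice at $p=0$ shows that $\ln\mathcal S$ has variance

$$
v_0=\frac{\pi^2}6(\beta^2-1).
$$

With $x_t=t/N$ and $b=3\beta/2$, we have on $\mathcal G$

$$
\ln Y_t=\text{const}-b\ln x_t+\varepsilon_t . \tag{22}
$$

Only a fraction $o(1)$ of pairs have $|t_1-t_2|<2K$. Hence the averages over $t\in T$ of $\varepsilon_t$, $\varepsilon_t^2$, $x_t\varepsilon_t$ and $\varepsilon_t\ln x_t$ have vanishing variance. They converge to their values for independent copies of $\ln\mathcal S$. The scales outside $T$ form a fraction $O(N^{-1/4})$. By Lemma 2 and Eq. (21), these scales and the event $\mathcal G^c$ contribute $o(1)$ in mean.

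For $x$ uniform on $(0,1)$, the variances of $\ln x$ and $x$ are $1$ and $1/12$, and their covariance is $1/4$. Consequently, in mean,

$$
\mathrm{Var}(\ln Y)\to v_0+b^2-12(b/4)^2=v_0+\frac{b^2}4,\qquad
\text{slope against }x_t\to-3b. \tag{23}
$$

This is Eq. (4) for $\beta>1$.

**The case $\beta=1$.** Here the $t^{-1/2}$ normalization known for critical cascades [19] appears. Insert in Eq. (13) the indicator that $V_j(x_I)\ge H$ for $K\le j\le t-m$. By (a), the mean loss on $\mathcal E$ is

$$
\lesssim\sum_{j=K}^tj^{-3/2}(t-j+1)^{-1/2}\lesssim(Kt)^{-1/2}.
$$

The pair estimate of Step 2 applies with $u=t-m$ and $x_B=x_I$, now including the diagonal. It shows that the variance of the restricted sum, given $\mathcal F_K$, has negligible mean.

By (b) and the reflection principle, for $z\le y_*$,

$$
\Big|\sqrt t\,P_z\big(\min_{j\le t-m-K}S_j\ge H\big)-\sqrt{2/\pi}\;z_+/\sigma\Big|\lesssim1 .
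$$

Summing as in Step 4 gives, for $t\in T$,

$$
\mathbb E\min\Big(1,\Big|\sqrt t\,Y_t-\sqrt{2/\pi}\,\sigma^{-1}\bar w_m\mathcal D\Big|\Big)\lesssim N^{-1/8}.
$$

The variable $\mathcal D$ does not depend on $q$. Equation (21), applied to a moment slightly above $q_c$, gives $N^{-\delta}\le\mathcal D$ except with probability $N^{-c}$. Markov's inequality gives $\mathcal D\le N^\delta$ with a similar exception. Together with Lemma 2, this yields Eq. (22) with $b=1/2$ and $\varepsilon_t\to0$ in every $L^p$. Equation (23) with $v_0=0$ gives $v(1)=1/16$, and Theorem 1 is proved. ∎

## V. Fluctuations of the Correlation Dimension

We now consider the fitted exponents in the full ensemble, with no states removed.

**Theorem 2.** *For $1<q<q_c$, and in particular for $\hat D_2=\hat\tau(2)$,*

$$
\|\hat\tau(q)-\tau(q)\|_2\le\frac{C}{\ln^2L}. \tag{24}
$$

*For $q>q_c$ with $\tau(q)>0$, the quantity $[\hat\tau(q)-\beta\tau(q_c)]\ln L$ converges in mean to $9\beta/2$. For $q=q_c$ its limit is $3/2$.*

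*Proof.* A least-squares slope is a linear combination of the data, with coefficients that sum to zero and are $O(N^{-2})$. Equations (7) and (14) give Eq. (24). The other statements follow from Eqs. (7) and (23), since $\ln l=-x_t\ln L$. ∎

For $2<q_c\le4$, the distribution of $\hat D_2$ thus becomes a delta function in an ensemble that consists almost entirely of ALS.

These states are not localized. If a box of side $\xi$ carries half the weight, then $Z_2(l)\ge2^{-d-2}$ for $l\ge2\xi$. On the other hand, Eq. (7) and $Z_2\le1$ give $Z_2(l)\le(16l)^{\tau(2)}Y_t/Y_4$. By Lemma 2,

$$
\mathbb P(\text{some box of side }\xi\text{ carries half the weight})\le C\xi^c\qquad(\xi\ge1/L), \tag{25}
$$

where $\xi$ is measured in units of the system size.

A weaker statement holds in every model, including the SU(2) lattice model. Suppose half the weight lies in a box of side $2^{-k-4}\ge1/L$. Then $-d-4\le\log_2Z_4\le0$ at the $k$ largest fitted lengths. Comparing the standard deviations of the data and of the fitted line on these $k$ points gives

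$$
\mathrm{Var}(\log_2Q)\ge\frac kN\Big(|\hat\tau(4)|\sqrt{\frac{k^2-1}{12}}-\frac{d+4}2\Big)_+^2 . \tag{26}
$$

Consider states with $\hat\tau(4)$ bounded away from zero and half their weight in a box of $L^{1-\epsilon}$ lattice spacings. Equation (26) gives them $\Gamma\ge c\ln^2L$. If the mean of $\Gamma$ stays bounded, as Ref. [2] reports, their probability is $O(1/\ln^2L)$.

## VI. Conclusions

We have determined the thermodynamic limit of the ALS criterion for the random Dirac zero mode and for the ensembles of Eq. (3). The finite limit of the mean of $\Gamma$, inferred numerically in Ref. [2], is established for these ensembles and given by Eq. (5). For $q_c<4$ it has two sources: stable fluctuations from scale to scale, and the curvature of the logarithmic correction.

The other two conclusions of Ref. [2] do not extend to these ensembles. The distribution of $\Gamma$ collapses to a point, so ALS and ordinary states do not coexist at any threshold $\Gamma^*\ne\Gamma_\infty$. The correlation dimension becomes sharp without any selection of states.

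For the SU(2) model, only Eq. (26) and its consequence are proved. A parabolic approximation with $D_2=1.66$ [2] gives $q_c\approx3.4$. If Eq. (5) extends to that model, then $\Gamma_\infty\approx1$ for $\lambda=3$, and almost every critical state eventually exceeds $\Gamma^*=0.03$. Convergence is governed by the number of scales $\log_2L$, which is below seven in Ref. [2], so those data do not test this conjecture.
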